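\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
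\title{The Kohnen--Skoruppa integral and the completed Spin $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Shah showed that the Kohnen--Skoruppa integral on $\PGSp_4$ over $\Q$ is, for suitable data, a partial Spin $L$-function times an undetermined Archimedean integral. We prove that for every nonzero cusp form in a cuspidal automorphic representation of $\GSp_4$ over a number field, the remaining data can be chosen so that the integral is exactly the completed Spin $L$-function. Every other choice gives an entire multiple of it. The proof rests on a local theory, at all places, for the non-unique model to which the integral unfolds.
\end{abstract}

\maketitle

\section{Introduction}
Kohnen and Skoruppa \cite{ks} obtain the completed Spin $L$-function of a holomorphic Siegel eigenform of genus two and level one by integrating it against a Klingen Eisenstein series and a particular Maass lift. Pollack and Shah \cite{posh} replace the Maass lift by a Poincar\'e series $P_D^\alpha$ attached to a Schwartz function $\alpha$, and study
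\[I(\phi,\alpha,\Phi,s)=\int_{Z(\A)\GSp_4(F)\backslash \GSp_4(\A)}E(g,s,\Phi)P_D^\alpha(g)\phi(g)\,dg\]
together with a degenerate version $J$. They take $F=\Q$ and $\phi$ in a cuspidal representation $\pi$ with trivial central character. Their main theorem \cite[Theorem 3.8]{posh} says that, after $\phi$ is modified at finitely many primes, the integral is a partial $L$-function $L^S(s,\pi)$ times an Archimedean integral. The Euler factors in $S$ are lost. The Archimedean integral is evaluated only in the setting of \cite{ks}; otherwise it is shown to be not identically zero.

We show here that the identity of Kohnen and Skoruppa needs no hypothesis on the field, the central character, the level or the Archimedean type. Let $\pi$ be a cuspidal automorphic representation of $\GSp_4$ over a number field, and let $\Lambda(s,\pi)$ be the product over all places of the Spin $L$-factors of its Langlands parameters. Then $I/\Lambda$ is always entire, and \emph{for every nonzero $K$-finite $\phi$ in $\pi$ there are $D$, $\alpha$ and $\Phi$ such that}
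\[I(\phi,\alpha,\Phi,s)=\Lambda(s,\pi).\]
The left side is one integral, not a linear combination of integrals, and $\phi$ is not modified. A single integral $J$ also equals $\Lambda(s,\pi)$, for a suitable smooth $\phi$. The precise statement is Theorem \ref{main}. Our functions $\alpha$ and $\Phi$ are not explicit, and we do not claim that they are $K$-finite or factorizable.

The integrals unfold to a Fourier coefficient along the unipotent radical $U$ of the Siegel parabolic. The corresponding local functionals form a space that is usually of infinite dimension. The method of Piatetski-Shapiro and Rallis \cite{psr} gets around this at unramified places, but the usual proof of a local functional equation, which starts from uniqueness, is not available. We prove that at every place all the nonzero functionals nevertheless have the same functional equation and the same $L$-factor (Theorem \ref{local}). To do so we construct an explicit transform $T$ from functions on $4\times4$ matrices to Kohnen--Skoruppa data. It turns each local integral into the value of the functional on a vector-valued integral of Godement--Jacquet type. Any one convenient functional then gives information about all the others. At infinity we use a degenerate one, for which the integral is a Rankin--Selberg convolution on $\GL_2\times\GL_2$. A separate analytic argument produces a single integral with a prescribed $\phi$.

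Let us describe the closest earlier work. The characteristic function of the integral matrices drives the unramified calculation of \cite{posh}. Pollack \cite{pol} extends this calculation, and the integral itself, to general spin groups, and asks whether other parts of Godement--Jacquet theory carry over. Ginzburg and Soudry \cite{gs} propose that integrals with non-unique models should be derived from the doubling method, and $T$ can be viewed as a local instance of their idea. The Fourier transform in Section \ref{fourier} is modeled on that of Braverman--Kazhdan \cite{bk}, in the form given by Getz--Hsu--Leslie \cite{ghl}. Our way of locating poles follows Jacquet \cite{j1} and its adaptation to the doubling method \cite{lr,ya}, and the spaces $\cL$ used below come from \cite{j2}.

When the functional is a Bessel functional, the local integral $J$ is that of Piatetski-Shapiro \cite{ps}. Its non-Archimedean $L$-factors were computed by Dan\i\c sman, R\"osner and Weissauer \cite{da1,da2,rw1,rw2,rw3,we}, apart from non-generic supercuspidal representations in residue characteristic two. We use their results and supply that case. Explicit Archimedean calculations exist for other Spin integrals and particular classes of representations; see for example \cite{mi,arch}. It is the integral representation that is new here, and we make no such claim for the analytic properties of $\Lambda$.

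Section \ref{constructions} sets up the integrals, and Section \ref{theorems} states the local and global theorems. Section \ref{unramified} introduces $T$ and deduces the unramified calculation. Section \ref{fourier} compares Fourier transforms on the two sides of $T$. The local theorem is proved in Sections \ref{archimedean} and \ref{ramified}, and the global theorem in Section \ref{data}. Three lemmas of pure analysis are kept in Appendix \ref{appendix}.

\section{Global constructions}\label{constructions}
\subsection{Groups and embeddings}
Let $F$ be a field of characteristic zero. Let $W$ be the space of row vectors with symplectic basis $e_1,e_2,f_1,f_2$, so $\ip{e_i}{f_j}=\delta_{ij}$. The groups $G=\GSp_4$ and $G^1=\Sp_4$ act on the right. We write $\nu$ for the similitude and $Z$ for the center of $G$. We identify a matrix in $M_4$ with the list of its four rows, and let $g^*$ be the adjoint of $g$ for the symplectic form. Put
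\[V=\{x\in M_4: x^*=x,\ \tr x=0\},\qquad x\cdot g=g^{-1}xg.\]
For $x\in V$ and $w\in W$ we have $\ip{wx}{w}=0$, and $x^2$ is a scalar. With this quadratic form, $V$ is the five-dimensional space for which $G/Z=\SO(V)$.

For $D\in F$ let $x_D\in V$ be the map $e_1\mapsto e_2\mapsto De_1$, $f_2\mapsto f_1\mapsto Df_2$. We assume $D\neq0$ unless we say otherwise. The stabilizer $H$ of $x_D$ is the group called $\GL_{2,L}^*$ in \cite{posh}, with $L=F[\sqrt D]$. Put $H^1=H\cap G^1$. By Witt's theorem the quadric $X_D=\{x:x^2=D\}$ is $H\backslash G=H^1\backslash G^1$, also on $F$-points.

Let $P$ be the Siegel parabolic. Its unipotent radical $U$ consists of the $u(S)=\left(\begin{smallmatrix}1&S\\&1\end{smallmatrix}\right)$ with $S$ symmetric. Given an additive character $\psi$, set
\[\chi(u(S))=\chi_D(u(S))=\psi(S_{22}-DS_{11}),\qquad N=U\cap H=\{u(S):S_{22}=DS_{11}\}.\]
We also put $n(z)=u(\diag(0,z))$ and $t_y=\diag(y,y,1,1)$. For $B\in \GL_2$ let $B^\flat=\det(B)\,{}^tB^{-1}$, which is linear in $B$.

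\subsection{The global integrals}
Let $F$ be a number field and $\psi$ a nontrivial character of $F\backslash\A$. Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ with central character $\omega$. For $\alpha\in\cS(V(\A))$ and $\Phi\in\cS(W(\A))$ define
\[P_D^\alpha(g)=\sum_{x\in X_D(F)}\alpha(x\cdot g),\qquad E(g,s,\Phi)=|\nu(g)|^{s+\frac12}\int_{F^\times\backslash\A^\times}\sum_{0\ne w\in W(F)}\Phi(twg)\omega(t)|t|^{2s+1}d^\times t.\]
For a smooth vector $\phi$ in $\pi$, let $I(\phi,\alpha,\Phi,s)$ be as in the introduction, and let
\[J(\phi,\Phi,s)=\int_{Z(\A)H(F)\backslash H(\A)}E(h,s,\Phi)\phi(h)\,dh.\]
Our $s$ is the quantity $2s-\frac12$ of \cite{posh}. Vector spaces carry self-dual measures. Haar measures on groups give the integral points volume one at almost all places, and are chosen compatibly.

We write $L(s,\pi_p)$ for the $L$-factor of the four-dimensional Langlands parameter of $\pi_p$; at a finite place $p$ the parameter is that of Gan--Takeda \cite{gt}. Thus $\Lambda(s,\pi)=\prod_{p\le\infty}L(s,\pi_p)$. Twisting by a power of $|\nu|$ only shifts $s$, so we take all central characters to be unitary.

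\section{Main theorems}\label{theorems}
\subsection{Unfolding}
Let $\phi_\chi(g)=\int_{U(F)\backslash U(\A)}\phi(ug)\chi^{-1}(u)\,du$. For $\re s\gg0$,
\begin{equation}\label{unfold}
\begin{split}
I(\phi,\alpha,\Phi,s)&=\int_{N(\A)\backslash G(\A)}\alpha(x_D\cdot g)\Phi(f_2g)\phi_\chi(g)|\nu(g)|^{s+\frac12}dg,\\
J(\phi,\Phi,s)&=\int_{N(\A)\backslash H(\A)}\Phi(f_2h)\phi_\chi(h)|\nu(h)|^{s+\frac12}dh.
\end{split}
\end{equation}
This is \cite[Proposition 3.2]{posh}, with the integral defining the Eisenstein section written out. The proof there consists of a count of the $H(F)$-orbits of lines in $W$ and of Fourier expansions of $\phi$. It applies unchanged to any $F$ and $\omega$.

\subsection{Non-unique models}
Now let $F$ be a local field of characteristic zero, and write $G$ for $G(F)$, and so on. Let $K$ be the standard maximal compact subgroup of $G^1$. The norm $\|\cdot\|$ of a vector or matrix is the largest normalized absolute value of an entry. If $F$ is non-Archimedean, $\mathcal O$, $\varpi$ and $q$ have their usual meanings. If $F$ is Archimedean, representations are smooth Fr\'echet representations of moderate growth, and functionals are continuous.

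Let $\pi$ be an admissible representation of $G$ of finite length, with central character $\omega$. A \emph{$(U,\chi)$-functional} is a functional $\ell$ on $\pi$ with $\ell\circ\pi(u)=\chi(u)\ell$. For $v\in\pi$, $\Psi\in\cS(V\times W)$ and $\Phi\in\cS(W)$, put
\begin{align*}
I(\ell,v,\Psi,s)&=\int_{N\backslash G}\Psi(x_D\cdot g,f_2g)\ell(\pi(g)v)|\nu(g)|^{s+\frac12}dg,\\
J(\ell,v,\Phi,s)&=\int_{N\backslash H}\Phi(f_2h)\ell(\pi(h)v)|\nu(h)|^{s+\frac12}dh,\\
M(\ell,v,s)&=\int_{F^\times}\ell(\pi(t_y)v)|y|^{s-\frac32}d^\times y.
\end{align*}
We often omit $s$. Factoring out $t_y$ gives $J(\ell,v,\Phi)=\int_{N\backslash H^1}\Phi(f_2h)M(\ell,\pi(h)v)\,dh$ and
\begin{equation}\label{IJ}
I(\ell,v,\alpha\otimes\Phi)=\int_{N\backslash G^1}\!\!\alpha(x_D\cdot g)\Phi(f_2g)M(\ell,\pi(g)v)\,dg=\int_{H^1\backslash G^1}\!\!\alpha(x_D\cdot g)J(\ell,\pi(g)v,g\Phi)\,dg,
\end{equation}
where $G$ acts on functions by right translation. Also
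\begin{equation}\label{equiv}
I(\ell,\pi(g)v,g\Psi,s)=|\nu(g)|^{-s-\frac12}I(\ell,v,\Psi,s).
\end{equation}

\begin{lemma}\label{conv}
Let $F$ be Archimedean. For $\re s$ large in terms of $\ell$, and $g\in G^1$, the integral $M(\ell,\pi(g)v,s)$ is bounded absolutely by a continuous seminorm of $v$ times a power of $1+\|x_D\cdot g\|+\|f_2g\|$. Hence $I$ and $J$ converge and are continuous in their data. If $F$ is non-Archimedean, $I$ and $J$ are well-defined formal Laurent series in $q^{-s}$.
\end{lemma}
\begin{proof}
Put $x=x_D\cdot g$ and $w=f_2g$, and write $g=u\diag({}^tB^{-1},B)k$ with $u\in U$, $k\in K$. The last two rows of $g$ are $wx$ and $w$, so $\|B\|\ll(1+\|x\|)\|w\|$. Let $\lambda=y/\det B$ and $m=t_y\diag({}^tB^{-1},B)=\diag(\lambda B^\flat,B)$. The character $u\mapsto\chi(mum^{-1})$ is given by a symmetric matrix of determinant $-D\lambda^2$. Moderate growth, applied to derivatives along $U$, therefore gives
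\[|\ell(\pi(t_yg)v)|\le \mathsf p_n(v)(1+|\lambda|)^{-n}(1+\|B\|)^A(1+|y|^{-1})^A\]
for all $n$, with seminorms $\mathsf p_n$ and with $A$ independent of $n$. Now integrate over $y$. Since $N\backslash G^1$ is open in $X_D\times W$ and $N\backslash H^1$ is open in $W$, the claims on $I$ and $J$ follow. In the non-Archimedean case $\lambda$ and $B$ are bounded on the support of the integrand. So $|\nu|$ is bounded there, and the part of the support with given $|\nu|$ is compact modulo $N$.
\end{proof}

Let $\pi'$ be the representation $g\mapsto\pi(g/\nu(g))$ on the space of $\pi$. If $\pi$ is irreducible, this is its contragredient. It has the same $(U,\chi)$-functionals as $\pi$, and we write $I'$ for its integrals. Define an involution of $\cS(V\times W)$ by
\[\widehat\Psi(x,w')=\int_W\Psi(-x,w)\psi(\ip{w}{w'})\,dw.\]

\subsection{Main theorems}
\begin{theorem}\label{local}
Let $F$ be a local field of characteristic zero and $\pi$ an infinite-dimensional irreducible admissible representation of $G$. Let $\ell$ range over all $(U,\chi_D)$-functionals, for all $D\in F^\times$.
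\begin{enumerate}
\item For each $v$ and $\Psi$ there is an entire function $\zeta:\C\to\pi$, independent of $D$ and $\ell$, such that
\[I(\ell,v,\Psi,s)=\ell(\zeta(s))L(s,\pi).\]
If $F$ is non-Archimedean, then $\zeta\in\pi\otimes\C[q^{\pm s}]$.
\item If $\ell\ne0$ and $v\neq0$, the functions $I(\ell,v,\Psi,s)/L(s,\pi)$ have no common zero as $\Psi$ varies. If $F$ is non-Archimedean, there are finitely many $\Psi_k$, depending only on $v$, with $\sum_kq^{ks}I(\ell,v,\Psi_k,s)=\ell(v)L(s,\pi)$.
\item There is a function $\varepsilon(s,\pi)$ of the form $ab^s$, independent of $D$ and $\ell$, such that
\[\frac{I'(\ell,v,\widehat\Psi,1-s)}{L(1-s,\pi')}=\varepsilon(s,\pi)\frac{I(\ell,v,\Psi,s)}{L(s,\pi)}.\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Let $F$ be a number field and $\pi$ a cuspidal automorphic representation of $\GSp_4(\A)$. Let $D\in F^\times$ be such that $\phi\mapsto\phi_{\chi_D}$ is not identically zero on $\pi$.
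\begin{enumerate}
\item For all data, $I(\phi,\alpha,\Phi,s)/\Lambda(s,\pi)$ and $J(\phi,\Phi,s)/\Lambda(s,\pi)$ are entire.
\item For every nonzero $K$-finite $\phi\in\pi$ there are $\alpha\in\cS(V(\A))$ and $\Phi\in\cS(W(\A))$ such that
\[I(\phi,\alpha,\Phi,s)=\Lambda(s,\pi).\]
\item There are a smooth vector $\phi\in\pi$ and $\Phi\in\cS(W(\A))$ such that $J(\phi,\Phi,s)=\Lambda(s,\pi)$.
\end{enumerate}
\end{theorem}

Such a $D$ always exists. Indeed, a nonzero cusp form has a nonzero nondegenerate Fourier coefficient along $U$ by Li \cite{li}, and every nondegenerate character is conjugate under $P(F)$ to some $\chi_D$. For all other $D$ the integrals vanish, by (\ref{unfold}).

\section{Unramified calculation}\label{unramified}
In Sections \ref{unramified}--\ref{ramified} the field $F$ is local. We obtain the unramified calculation as a special case of an identity that holds at every place.

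\subsection{The transform $T$}
Let $W^0=W\setminus\{0\}$, and let $Y$ be the closure of $G$ in $M_4\setminus\{0\}$. Schwartz functions on a Zariski open subset of a vector space are the Schwartz functions that vanish, with all derivatives in the Archimedean case, on the complement. Compactly supported functions are dense among them \cite{ag}. Put $\cS_0=\cS(M_4\setminus\{0\})$, and let $\cS_c\subset\cS_0$ be the compactly supported functions. Define
\[\pi_s(f)v=\int_Gf(g)|\nu(g)|^{s+\frac32}\pi(g)v\,dg.\]
We use this for smooth functions $f$ on $G$ that satisfy, together with their left derivatives,
\begin{equation}\label{decay}
f(g)\ll_n\|g\|^{-2}(1+\|g\|)^{-n}\qquad\text{for all } n.
\end{equation}
For $\re s\gg0$ the integral converges to a vector of $\pi$. (In the Archimedean case it converges in a Banach completion, and the condition on derivatives makes the result smooth.) A given functional may be taken inside the integral once $\re s$ is large enough, or term by term in $q^{-s}$.

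For $w\in W^0$ let $d_wa$ be the measure $\delta(\ip aw)\,da$ on $w^\perp$. The map $x\mapsto wx$ from $V$ to $w^\perp$ is onto, and the elements of $G$ with last rows $wx,w$ are the matrices $(a,ax+zw,wx,w)$ with $a\in w^\perp$, $z\in F$ and $\ip a{wx}\neq0$. Without the last condition, these matrices lie in $Y$. For a function $f$ on $Y$, set
\begin{equation}\label{Tdef}
Tf(x,w)=\int_F\int_{w^\perp}f(a,\,ax+zw,\,wx,\,w)\psi(z)\,d_wa\,dz.
\end{equation}

\begin{lemma}\label{onto}
The map $T$ sends $\cS(M_4)$ continuously to $\cS(V\times W^0)$, and $T(\cS_0)=\cS(V\times W^0)$.
\end{lemma}
\begin{proof}
Let $f^\sharp(c_1,c_2,b_1,b_2)=\int f(a_1,a_2,b_1,b_2)\psi(\ip{a_1}{c_1}+\ip{a_2}{c_2})\,da_1da_2$. In (\ref{Tdef}) we integrate $f$ over a subspace of $W^2$ against a character. This equals the integral of $f^\sharp$ over the extensions of that character:
\begin{equation}\label{Tdual}
Tf(x,w)=\int_{\ip wc=1}\int_Ff^\sharp(\lambda w-cx,\,c,\,wx,\,w)\,d\lambda\,dc.
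\end{equation}
The map $(x,w,c,\lambda)\mapsto(\lambda w-cx,c,wx,w)$ is a closed embedding of $\mathcal Z=\{(x,w,c,\lambda):\ip wc=1\}$ in $W^4$. Indeed, $\lambda=\ip{\lambda w-cx}{c}$ determines $cx$, and $x$ is an integral polynomial in $w,c,wx,cx$ because it is self-adjoint of trace zero. The image lies in $W^3\times W^0$. So $T$ is the composite of a partial Fourier transform, restriction to $\mathcal Z$, and integration along the affine bundle $\mathcal Z\to V\times W^0$. The first preserves $\cS(W^3\times W^0)\subset\cS_0$, and the other two are continuous surjections of Schwartz spaces (see \cite{ag} for restriction).
\end{proof}

Integrating first over $N\backslash U$, we have
\begin{equation}\label{IU}
I(\ell,v,\Psi,s)=\int_{U\backslash G}\Big\{\int_F\Psi(x_D\cdot n(z)g,f_2g)\psi(z)\,dz\Big\}\ell(\pi(g)v)|\nu(g)|^{s+\frac12}dg.
\end{equation}
For $D=0$ we take this as the definition.

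\begin{proposition}\label{transfer}
Let $f$ be as in (\ref{decay}) and continuous on $Y$, and suppose $Tf$ extends to an element of $\cS(V\times W)$. Then for every $D$, including $D=0$, and every $(U,\chi_D)$-functional $\ell$,
\[I(\ell,v,Tf,s)=\ell(\pi_s(f)v).\]
\end{proposition}
\begin{proof}
At $(x,w)=(x_D\cdot g,f_2g)$ write $a=(ye_1+S_{11}f_1+S_{12}f_2)g$ and $z=S_{22}-DS_{11}$. The matrix in (\ref{Tdef}) is then $u(S)t_yg$. With $f_\chi(g)=\int_Uf(ug)\chi(u)\,du$, this gives
\[Tf(x_D\cdot g,f_2g)=|\nu(g)|\int_Ff_\chi(t_yg)\,dy.\]
Since $f_\chi(t_yn(z)g)=\psi(-yz)f_\chi(t_yg)$, Fourier inversion shows that the expression in braces in (\ref{IU}) is $|\nu(g)|f_\chi(g)$. Combining the integrals over $U$ and $U\backslash G$ finishes the proof.
\end{proof}

\subsection{Spherical data}
For $F=\Q_p$ the next result is contained in \cite[Theorem 3.3]{posh}.

\begin{proposition}\label{unram}
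Suppose $F$ is non-Archimedean, $2D$ is a unit, $\psi$ is unramified, and $v_0$ is a spherical vector in the irreducible representation $\pi$. Then for all $\ell$,
\[I(\ell,v_0,1_{V(\mathcal O)}\otimes1_{W(\mathcal O)},s)=J(\ell,v_0,1_{W(\mathcal O)},s)=\ell(v_0)L(s,\pi).\]
\end{proposition}
\begin{proof}
Let $f=1_{M_4(\mathcal O)}$. Shimura's formula says that $\pi_s(f)v_0=(1-\omega(\varpi)q^{-2s-1})L(s,\pi)v_0$; see \cite[Proposition 4.1]{posh} or \cite[Theorem 1]{pol}. By (\ref{Tdual}), $Tf=1_{V(\mathcal O)}\otimes(1_{W(\mathcal O)}-1_{\varpi W(\mathcal O)})$. By (\ref{equiv}) the same factor $1-\omega(\varpi)q^{-2s-1}$ appears on the other side of Proposition \ref{transfer}, and we cancel it. The equality of $I$ and $J$ follows from (\ref{IJ}), since $X_D(\mathcal O)$ is a single $K$-orbit.
\end{proof}

\section{The Fourier transform}\label{fourier}
In this section we lift $\Psi\mapsto\widehat\Psi$ to an operator on functions on $Y$, and reduce Theorem \ref{local} to statements about $\pi_s(f)$.

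\subsection{Coordinates on $Y$}
Let $Q$ be the Klingen parabolic stabilizing $Ff_1$, and let $W_2$ be the span of $e_2,f_2$. Use blocks for $W=Fe_1\oplus W_2\oplus Ff_1$. The Levi subgroup consists of the $[m,d]=\diag(d^{-1}\det m,m,d)$. The two unipotent radicals consist of the matrices
\[n=\begin{pmatrix}1&a&z\\&1&a^\vee\\&&1\end{pmatrix},\qquad \bar n=\begin{pmatrix}1&&\\-b^\vee&1&\\ \bar z&b&1\end{pmatrix},\]
where $a,b\in W_2$, $z,\bar z\in F$, and $a^\vee$ is the column $\ip{\cdot}{a}$. The elements of $Y$ with nonzero lower right entry are written uniquely as
\begin{equation}\label{cell}
g=d\,n\,[m,1]\,\bar n,\qquad d\in F^\times,\ m\in M_2.
\end{equation}
Any two points of $Y$ lie in a common $G^1\times G^1$-translate of this cell. In particular $Y$ is a manifold.

Let $d^+g$ be the measure $dz\,d_wa\,d_wb\,dw$ on matrices $g=(a,a_2,b,w)\in G$, where $z$ parametrizes the line of possible $a_2$ as in (\ref{Tdef}). Right translation by $h$ scales it by $|\nu(h)|^4$, so it is a multiple of $|\nu(g)|^4dg$. On the cell it is therefore a multiple of the smooth measure $|d|^8d^\times d\,dn\,dm\,d\bar n$, with $dm$ additive. For $f\in\cS_c$ and $g'\in Y$, define
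\[\tilde f(g')=\int_Gf(g)\psi(\tr(g{g'}^*))\,d^+g,\qquad \cF f(g')=\int_F\tilde f(g'/t)\psi(t)|t|^{-3}dt.\]

\begin{lemma}\label{Fbound}
We have $\tilde f(g')\ll(1+\|g'\|)^{-3}$. The function $\cF f$ is continuous on $Y$ and satisfies (\ref{decay}).
\end{lemma}
\begin{proof}
It suffices to estimate at $\lambda g'$, with $\lambda\in F^\times$ and $g'$ in a compact set. By a partition of unity and a translation, we may assume that this set and the support of $f|_Y$ lie in the cell. Write $g'=d'n'[m',1]\bar n'$, and let $a,z$ and $b,\bar z$ be the coordinates of ${n'}^{-1}n$ and $\bar n\,\bar n'^{-1}$. Multiplying out, we find
\[\tr(g{g'}^*)=dd'\big(\det(m+m')+\ip{b}{a(m+m')}+z\bar z\big)=dd'\big(\det(m+m'+a^\vee b)+z\bar z\big).\]
This is the split form $\mathsf q(y)=y_1y_2+y_3y_4+y_5y_6$ in six of eleven coordinates on the cell. Integrate out the other five. We obtain $\varphi\in C_c^\infty(F^6)$, depending continuously on $g'$, with
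\[\tilde f(\lambda g')=\int\varphi(y)\psi(\lambda\mathsf q(y))\,dy=|\lambda|^{-3}\int\hat\varphi(y)\psi(-\mathsf q(y)/\lambda)\,dy.\]
This gives the first bound. Fourier inversion in $t$ then gives $\cF f(\lambda g')=|\lambda|^{-2}\int\hat\varphi(y)\delta(\mathsf q(y)-\lambda)\,dy$. The last integral is bounded in $\lambda$, as its Fourier transform is integrable. It decreases rapidly, as $\hat\varphi$ is a Schwartz function.
\end{proof}

A change of variables shows that $f\mapsto\pi'_{1-s}(\cF f)$ transforms under $G\times G$ in the same way as $f\mapsto\pi_s(f)$. It also shows that left derivatives of $\cF f$ again lie in $\cF(\cS_c)$.

\begin{proposition}\label{TF}
For $f\in\cS_c$ we have $T\cF f=\widehat{Tf}$.
\end{proposition}
\begin{proof}
Fix $x\in V$ and $w'\ne0$, and let $g'=(a',a'x+z'w',w'x,w')$. For $g=(a,a_2,b,w)$,
\[\tr(g{g'}^*)=\ip{ax+a_2}{w'}-\ip{b+wx}{a'}-z'\ip{w}{w'}.\]
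For $c\in W/Fw'$ and $\lambda\in F$, let $A(c,\lambda)$ be the integral of $\cF f(g')\psi(\ip c{a'}+\lambda z')$ over $a',z'$. We must compute $A(0,1)$. Let $\theta\in C_c^\infty((W/Fw')\times F^\times)$. The bound on $\tilde f$ lets us move the $t$-integral to the outside, and we get
\[\int A\theta\,dc\,d\lambda=\int_F\int_Gf(g)\,\psi\Big(t+\frac{\ip{ax+a_2}{w'}}t\Big)\theta\Big(\frac{b+wx}t,\frac{\ip w{w'}}t\Big)d^+g\,\frac{dt}{|t|^3}.\]
If $\ip w{w'}\neq0$, the projection $w^\perp\to W/Fw'$ is an isomorphism, and it takes $d_wb$ to $|\ip w{w'}|^{-1}$ times the quotient measure. Replace the variables $(b,t)$ by the two arguments $(c,\lambda)$ of $\theta$. Then $|t|^{-3}d_wb\,dt=|\lambda|^{-2}dc\,d\lambda$. The integral of $|f|$ over $a,z$ is $O(\|w\|^{-2})$ and vanishes for large $w$, so all the integrals converge absolutely. As $\theta$ is arbitrary,
\[A(c,\lambda)=|\lambda|^{-2}\iiint f(a,a_2,b,w)\,\psi\Big(t+\frac{\ip{ax+a_2}{w'}}t\Big)dz\,d_wa\,dw\]
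for all $c$ and all $\lambda\ne0$; the right side is continuous by dominated convergence. At $(0,1)$ we have $b=-wx$, $a_2=-ax+zw$ and $t=\ip w{w'}$. The phase is then $\psi(\ip w{w'}+z)$, as required.
\end{proof}

\subsection{Reduction to operators}\label{reduction}
Every $\Psi\in\cS(V\times W)$ has the form
\begin{equation}\label{decomp}
\Psi=Tf^{(1)}+\widehat{Tf^{(2)}},\qquad f^{(1)},f^{(2)}\in\cS_0.
\end{equation}
By Lemma \ref{onto} it is enough to find $\Psi_2\in\cS(V\times W^0)$ such that $\Psi-\widehat\Psi_2\in\cS(V\times W^0)$. In the non-Archimedean case this prescribes only $\int\Psi_2(x,w)\,dw$. In the Archimedean case it prescribes all moments of $\Psi_2$ in $w$, and we apply Lemma \ref{interp}(1), tensored with $\cS(V)$.

We will show that $\pi_s(f)v$ continues meromorphically, continuously in $f\in\cS_0$, and that there is a meromorphic function $\gamma(s,\pi)$ with
\begin{equation}\label{opFE}
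\pi'_{1-s}(\cF f)=\gamma(s,\pi)\pi_s(f)\quad(f\in\cS_c,\ \re s\ll0),\qquad\gamma(s,\pi)\gamma(1-s,\pi')=1.
\end{equation}
Granting this for $\pi$ and $\pi'$, Propositions \ref{transfer} and \ref{TF} and the density of $\cS_c$ give
\begin{equation}\label{key}
I(\ell,v,\Psi,s)=\ell\Big(\pi_s(f^{(1)})v+\gamma(s,\pi)^{-1}\pi'_{1-s}(f^{(2)})v\Big)
\end{equation}
for $\Psi$ as in (\ref{decomp}). Consequently
\begin{equation}\label{FE}
I'(\ell,v,\widehat\Psi,1-s)=\gamma(s,\pi)I(\ell,v,\Psi,s).
\end{equation}
We will take $\zeta(s)$ in Theorem \ref{local} to be the vector in (\ref{key}) divided by $L(s,\pi)$.

\section{Archimedean calculation}\label{archimedean}
Let $F$ be $\R$ or $\C$. For a product $L$ of $\Gamma$-factors, let $\cL(L)$ be the space of entire multiples of $L$ that decrease rapidly as $|\im s|\to\infty$ in every vertical strip. It is a Fr\'echet space in the evident way. We use the same notation for vector-valued functions.

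We need two results on $\GL_2$. The first is due to Godement and Jacquet \cite{gj,j1}. If $\sigma$ is irreducible or a principal series, then $\int\varphi(B)|\det B|^{s+1/2}\sigma(B)u\,dB$ lies in $\cL(L(s,\sigma))$ and is continuous in $\varphi\in\cS(M_2)$ and $u\in\sigma$. If $\sigma$ is irreducible and $u\ne0$, the quotients by $L(s,\sigma)$ have no common zero. (One passes from $K$-finite to smooth data by embedding $\sigma$ in a principal series, where these are Tate integrals.)

The second is \cite[Theorems 2.1 and 2.3]{j2}. For Whittaker functions $\mathcal W,\mathcal W'$ of standard modules $\sigma,\sigma'$, taken with opposite characters, the integral
\begin{equation}\label{RS}
\int_{N_2\backslash\GL_2}\mathcal W(m)\mathcal W'(m)\varphi((0,1)m)|\det m|^sdm
\end{equation}
is an entire multiple of $L(s,\sigma\times\sigma')$, continuously in the data. Here $N_2$ is the upper unipotent subgroup. Replacing $s$ by $1-s$, $\varphi$ by its symplectic Fourier transform, and $\mathcal W,\mathcal W'$ by their twists by the inverse central characters multiplies it by $\pm\gamma(s,\sigma\times\sigma',\psi)$. These factors are those of the Langlands parameters.

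\subsection{Induced representations}
Let $\mu_1\mu_2$ be the central character of $\sigma$. Write $\ind_P(\mu_1,\sigma,\mu_2)$ for the normalized induction of $\diag(\lambda_1B^\flat,\lambda_2B)\mapsto\mu_1(\lambda_1)\mu_2(\lambda_2)\sigma(B)$. Its parameter is $\mu_1\oplus\sigma\oplus\mu_2$. Write $\ind_Q(\sigma,\mu)$ for the normalized induction of $[m,d]\mapsto\mu(d)\sigma(m)$. Its parameter is $\sigma\oplus\sigma\mu$.

\begin{lemma}\label{siegel}
Let $\Pi=\ind_P(\mu_1,\sigma,\mu_2)$, with $\sigma$ irreducible or a principal series. Then $(f,v)\mapsto\Pi_s(f)v$ is a continuous map from $\cS_0\times\Pi$ to $\cL(L(s,\mu_1)L(s,\sigma)L(s,\mu_2))$.
\end{lemma}
\begin{proof}
Let $\beta(C,B)$ be the difference of the two off-diagonal entries of $C\,{}^tB^\flat$. This is a nondegenerate bilinear form on $M_2$. For $m=\diag(\lambda_1B^\flat,\lambda_2B)$, the upper right block of $u(S)m$ is $C=\lambda_2SB$, and $dS=|\lambda_2|^{-3}|\det B|^{-1}\delta(\beta(C,B))\,dC$. Since $\delta_P(m)=|\lambda_1/\lambda_2|^3$, the Iwasawa decomposition gives
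\[(\Pi_s(f)v)(k')=\int_K\int\varphi_{k',k}(\lambda_1,\lambda_2,B)\mu_1(\lambda_1)\mu_2(\lambda_2)|\lambda_1\lambda_2|^s|\det B|^{s+\frac12}\sigma(B)v(k)\,dm\,dk\]
for $k'\in K$, where
\[\varphi_{k',k}(\lambda_1,\lambda_2,B)=\int_{M_2}f\left({k'}^{-1}\begin{pmatrix}\lambda_1B^\flat&C\\&\lambda_2B\end{pmatrix}k\right)\delta(\beta(C,B))\,dC.\]
The triple $(\lambda_1,\lambda_2,B)$ is taken modulo $(c^{-1},c^{-1},c)$. Remove this quotient by inserting a factor $\theta(B)$, where $\theta\in C_c^\infty(M_2\setminus\{0\})$ satisfies $\int\theta(cB)\,d^\times c=1$. Then $\theta\varphi_{k',k}$ is a Schwartz function on $F^2\times M_2$, smooth in $k',k$ and continuous in $f$. What remains is two Tate integrals and a Godement--Jacquet integral.
\end{proof}

The operators $\Pi_s(f)$ preserve closed invariant subspaces, so they pass to subquotients. By the subrepresentation theorem, $\pi_s(f)v$ is thus meromorphic, rapidly decreasing in strips and continuous in $(f,v)$ for every irreducible $\pi$. The same holds for the $\Pi$ of the next lemma.

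\begin{lemma}\label{klingen}
Let $\Pi=\ind_Q(\sigma,\mu)$, where $\sigma$ is a standard module and $|\mu|=|\cdot|^e$ with $e\geq0$. Then $\Pi_s(f)v$ is an entire multiple of $L(s,\sigma)L(s,\sigma\mu)$, and (\ref{opFE}) holds with $\gamma(s,\Pi)=\pm\gamma(s,\sigma,\psi)\gamma(s,\sigma\mu,\psi)$.
\end{lemma}
\begin{proof}
Take $D=0$, and let $\ell(v)$ be the Whittaker functional of $\sigma$ applied to $v(1)$. This is a $(U,\chi_0)$-functional. Its translates separate the vectors of $\Pi$, because a standard module embeds in its Whittaker model.

For $a\in W_2$ let $x(a)\in V$ be the map $u\mapsto\ip u{f_1}a-\ip ua f_1$. Then $x_0=x(e_2)$ and $x_0\cdot[m,d]=x(re_2m)$, where $r=d/\det m$. The unipotent radical of $Q$ fixes $x_0$ and moves $f_2$ along $f_2+Ff_1$. For $k\in K$ define a Schwartz function on $W_2\times W_2$ by
\[\Psi_k(a,w)=\int_F(k\Psi)(x(a),w+cf_1)\,dc,\]
and let $\mathcal W_k$ be the Whittaker function of $v(k)$. Insert $G=QK$ into (\ref{IU}). Since $\delta_Q([m,d])=|\det m/d^2|^2$, we find that $I(\ell,v,\Psi,s)$ equals
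\[\int_K\int_{N_2\backslash\GL_2}\mathcal W_k(m)\mu(\det m)|\det m|^{s+\frac12}\int_{F^\times}\int_F\Psi_k\big(r(1,z)m,(0,1)m\big)\psi(z)\,dz\;\mu(r)|r|\,d^\times r\,dm\,dk.\]
For $m=\diag(m_1,m_2)$, the $z$-integral is $|rm_2|^{-1}$ times a Schwartz function of $rm_1$, $(rm_2)^{-1}$ and $m_2$ (and of $c$, before that variable is integrated). So the other integrals converge absolutely for $\re s\gg0$.

If $\Psi_k=\varphi_1\otimes\varphi$, the integral over $m$ is (\ref{RS}) with
\[\mathcal W'(m)=\mu(\det m)|\det m|^{\frac12}\iint\varphi_1(r(1,z)m)\psi(z)\mu(r)|r|\,dz\,d^\times r.\]
This is the Whittaker function of a Godement section of the standard module $\sigma'=\mu\times1$. Replacing $\Psi$ by $\widehat\Psi$ replaces $\varphi$ by its symplectic Fourier transform and $\varphi_1(a)$ by $\varphi_1(-a)$. Replacing $\Pi$ by $\Pi'$ inserts $\omega^{-1}(\det m)$, and $\omega$ is the product of the central characters of $\sigma$ and $\sigma'$. By continuity, for every $\Psi$ the integral $I(\ell,v,\Psi,s)$ is an entire multiple of $L(s,\sigma)L(s,\sigma\mu)$ and satisfies (\ref{FE}) with the stated factor.

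Using (\ref{FE}) twice gives the second identity in (\ref{opFE}). For the other assertions take $\Psi=Tf$, use Propositions \ref{transfer} and \ref{TF}, and let $f$ run through its left translates.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
By the Langlands classification, either $\pi$ is a discrete series representation of $\GSp_4(\R)$, or it is a constituent of a representation $\Pi$ as in Lemma \ref{siegel} or \ref{klingen} that has the same parameter as $\pi$. Write $\doteq$ for equality up to a factor $ab^s$.

\emph{The $\gamma$-factor.} Realize $\pi$ in a principal series with parameter $\chi_1\oplus\dots\oplus\chi_4$. A Weyl conjugate of this principal series is as in Lemma \ref{klingen}, so (\ref{opFE}) holds with $\gamma(s,\pi)=\pm\prod\gamma(s,\chi_i,\psi)$. We claim that
\begin{equation}\label{gammaL}
\gamma(s,\pi)\doteq L(1-s,\pi')/L(s,\pi).
\end{equation}
Outside the discrete series, this holds because a representation of $\GL_2$ has the same $\gamma$-factor as a principal series containing it. For $\pi$ in the discrete series, a twist reduces us to $L(s,\pi)=\Gamma_\C(s+\frac{k_1}2)\Gamma_\C(s+\frac{k_2}2)$ with positive integers $k_1\equiv k_2\pmod 2$. The infinitesimal character forces the exponents of the $\chi_i$ to be $\pm\frac{k_1}2,\pm\frac{k_2}2$. By Tate's formulas,
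\[\gamma(s,\pi)^{-1}\doteq\cos^j\Big(\frac\pi2\big(s+\tfrac{k_1}2\big)\Big)\sin^{4-j}\Big(\frac\pi2\big(s+\tfrac{k_1}2\big)\Big)\prod_{i,\pm}\Gamma_\C\big(s\pm\tfrac{k_i}2\big)\]
for some $j$ depending on the signs $\chi_i(-1)$. Twisting by $\mathrm{sgn}\circ\nu$ exchanges $j$ and $4-j$. It fixes $\pi$, which is induced from the identity component of $G$. Thus $j=2$, and the reflection formula gives (\ref{gammaL}). With (\ref{FE}), this proves (3).

\emph{The upper bound on poles.} By (\ref{key}) and (\ref{gammaL}), part (1) follows if $\pi_s(f)v/L(s,\pi)$ is entire for all $\pi$ and $f\in\cS_0$. Outside the discrete series this is contained in the two lemmas. For the discrete series we may assume $f\in\cS_c$. Use the Cartan decomposition, with torus elements $z\diag(y_1y_2,y_1,1,y_2)$, $|y_1|\le|y_2|\le1$. A tempered matrix coefficient, multiplied by $|\nu|^{s+3/2}dg$ and by a function satisfying (\ref{decay}), is bounded up to logarithms by
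\[|z|^{2\re s+1}(1+|z|)^{-n}|y_1|^{\re s}|y_2|^{\re s+1}d^\times z\,d^\times y_1\,d^\times y_2.\]
So the $K$-finite matrix coefficients of $\pi_s(f)$ are holomorphic for $\re s>0$, and those of $\pi'_{1-s}(\cF f)$ for $\re s<1$. Since $\pi_s(f)/L(s,\pi)\doteq\pi'_{1-s}(\cF f)/L(1-s,\pi')$, this quotient is entire.

\emph{The lower bound.} Let $\re s_0\geq\frac12$. We show that $\pi_s(f)v/L(s,\pi)$ is nonzero at $s_0$ for some $f$ and $v$. This suffices for (2). Indeed, by translating $f$ on both sides, the values at $s_0$ for any fixed $v\neq0$ then form a dense subspace of $\pi$, on which $\ell$ cannot vanish. For $\re s_0<\frac12$ one argues with the second term of (\ref{key}).

If $s_0$ is not a pole of $L(s,\pi)$, take $f$ concentrated near $1$. Otherwise $\pi$ is not tempered. Let $-r_1\le-r_2\le r_2\le r_1$ be the real exponents of its parameter, so $r_1>0$. Realize $\pi$ as the Langlands submodule of a representation induced from the negative chamber.

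If $r_2>0$, induction in stages gives $\pi\subset\ind_Q(\sigma,\mu)$, where $\sigma$ is irreducible with exponents $-r_1,-r_2$. The factor $L(s,\pi)/L(s,\sigma)=L(s,\sigma\mu)$ has no pole at $s_0$. On the cell (\ref{cell}) take $f=h_1(d)h_2(n)\varphi(m)h_3(\bar n)$, with all four factors smooth and compactly supported. Then
\[(\pi_s(f)v)(1)=c(s)\int_{\GL_2}\varphi(m)|\det m|^{s+\frac12}\sigma(m)u\,dm,\qquad u=\int h_3(\bar n)v(\bar n)\,d\bar n,\]
where $c(s)$ is entire and depends on $h_1,h_2$. We can arrange $c(s_0)\ne0$ and $u\ne0$. The Godement--Jacquet theorem and the density of $C_c^\infty(M_2)$ supply $\varphi$.

If $r_2=0$, then $\pi\subset\ind_P(\mu_1,\sigma,\mu_2)$, where $\mu_1$ has exponent $-r_1$, and $L(s,\pi)/L(s,\mu_1)$ has no pole at $s_0$. The elements of $Y$ with invertible lower right $2\times2$ block form the cell $u\,t_y\diag({}^tB^{-1},B)\bar u$, with $y\in F$. The same construction on this cell gives the Tate integral $\int\varphi(y)\mu_1(y)|y|^sd^\times y$ times a nonzero vector. \qed

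\section{Ramified calculation}\label{ramified}
Now let $F$ be non-Archimedean. By Roberts--Schmidt \cite{rs}, $\pi$ has a nonzero Bessel functional $\ell_0$, and we may assume it is a $(U,\chi_D)$-functional for some $D$. The $J(\ell_0,v,\Phi,s)$ are the integrals of Piatetski-Shapiro \cite{ps}. They span a fractional ideal of $\C[q^{\pm s}]$, generated by an Euler factor $L_0(s,\pi)$.

By (\ref{IJ}), every integral $I$ is a finite sum of integrals $J$. Every $J$ is also an integral $I$, with $\alpha$ supported near $x_D$. Both statements hold uniformly in $\ell$. We first prove Theorem \ref{local} with $L_0$ in place of $L$.

\subsection{Independence of the functional}
For $f\in\cS_0$, the series $\pi_s(f)v$ has its coefficients in a finite-dimensional subspace of $\pi$, whose points are separated by translates of $\ell_0$. Proposition \ref{transfer} therefore gives $\pi_s(f)v\in\pi\otimes L_0(s,\pi)\C[q^{\pm s}]$.

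The maps $f\mapsto\pi_s(f)$ and $f\mapsto\pi'_{1-s}(\cF f)$ on $C_c^\infty(Y)$ have the same equivariance under $G\times G$. By Schur's lemma, on $C_c^\infty(G)$ the second is a scalar $\gamma(s,\pi)$ times the first. The difference then factors through $C_c^\infty(Y\setminus G)$. The stabilizer of a point of $Y\setminus G$ under right translation is the pointwise stabilizer of a line or of an isotropic plane. It contains the unipotent radical of a maximal parabolic, and a central one-parameter subgroup of the Levi on which $\nu$ is nontrivial. By the localization principle, a nonzero difference forces a Jacquet module of $\pi\otimes|\nu|^s$ to have a prescribed exponent. This happens for only finitely many values of $q^s$.

This proves the first identity in (\ref{opFE}), and applying $\ell_0$ shows that $\gamma$ is rational in $q^s$. For the second identity, choose $\Psi_1\in\cS(V\times W^0)$ with $I(\ell_0,v,\Psi_1)\ne0$, and put $\Psi(x,w)=\Psi_1(x,w)-q^4\Psi_1(x,\varpi^{-1}w)$. Then $I(\ell_0,v,\Psi)\ne0$, and both $\Psi$ and $\widehat\Psi$ lie in $T(\cS_0)$. So we may apply the first identity twice.

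Hence (\ref{key}) and (\ref{FE}) hold. With $\ell=\ell_0$, (\ref{FE}) shows that $\gamma(s,\pi)$ is a unit times $L_0(1-s,\pi')/L_0(s,\pi)$. Parts (1) and (3) follow. For (2), fix $v\neq0$. The functions $\zeta$ generate a $G$-stable submodule of $\pi\otimes\C[q^{\pm s}]$, which must be $\pi\otimes\mathfrak a$ for an ideal $\mathfrak a$. By (\ref{equiv}), the ideal generated by the $I(\ell_0,v,\Psi)$ does not depend on $v$, so $\mathfrak a=(1)$. In particular the submodule contains $v$.

\subsection{Identification of the factor}
If $\pi$ is generic or not supercuspidal, then $L_0(s,\pi)=L(s,\pi)$ by \cite{da1,rw1,rw2,rw3,we}; see the tables in \cite{rw3} and the summary in \cite[\S4]{lo}. Non-generic supercuspidals are treated in \cite{da2} when the residue characteristic $l$ is odd. We give a global argument, of a standard kind, that works for every $l$.

Let $\pi$ be non-generic and supercuspidal. By \cite{gt}, it is the theta lift from the anisotropic quaternary similitude group of the Jacquet--Langlands transfers of two distinct discrete series $\sigma_1,\sigma_2$ of $\GL_2$. Both have central character $\omega$, and $L(s,\pi)=L(s,\sigma_1)L(s,\sigma_2)$. As matrix coefficients of $\pi$ are compactly supported modulo $Z$, $\pi_s(f)$ is entire for $f\in\cS_0$. As $\Psi(x,w)-\Psi(x,\varpi^{-1}w)$ lies in $T(\cS_0)$ for every $\Psi$, the poles of $L_0(s,\pi)$ lie on $\re s=-\frac12$. So there is no cancellation in $L_0(1-s,\pi')/L_0(s,\pi)$, nor in the same quotient for $L$. It suffices to show that
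\[\rho(s)=\gamma(s,\pi)\gamma(s,\sigma_1,\psi)^{-1}\gamma(s,\sigma_2,\psi)^{-1}\]
has no zeros or poles.

After an unramified twist, $\omega$ has finite order. Choose a totally real field $k$ with $k\otimes\Q_l=F$, and a totally definite quaternion algebra over $k$ ramified at this place. Choose cuspidal representations $\Sigma_1,\Sigma_2$ of $\GL_2(\A_k)$ of even weights that come from this algebra, have the same central character, and have local components $\sigma_1,\sigma_2$. By Roberts \cite[\S8]{ro}, their theta lift gives a cuspidal representation $\Pi$ of $G(\A_k)$ with local component $\pi$ and $L^S(s,\Pi)=L^S(s,\Sigma_1)L^S(s,\Sigma_2)$. Poisson summation on $W$ and the symmetry $X_D=-X_D$ give
\[I(\phi,\alpha,\Phi,s)=I(\phi\cdot(\omega_\Pi^{-1}\circ\nu),\alpha(-\,\cdot),\hat\Phi,1-s).\]
Now use (\ref{unfold}), with Proposition \ref{unram} outside $S$ and (\ref{key}) at the places in $S$. We obtain $L^S(s,\Pi)=\prod_{p\in S}\gamma(s,\Pi_p)L^S(1-s,\Pi')$. Comparison with the functional equations of the $\Sigma_i$ expresses $\rho$ as a finite product of $\Gamma$-factors, their inverses, and rational functions of $l'^{\,s}$ for primes $l'\neq l$. A zero or pole of $\rho$ would recur along a progression of difference $2\pi i/\log q$. Such a product has only finitely many zeros and poles on this progression. This completes the proof of Theorem \ref{local}. \qed

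\section{Choice of data}\label{data}
We prove Theorem \ref{main}. Now $F$ is a number field, and $G$, $V$, $W$, and so on denote points over $F_\infty=F\otimes\R$. Write $\pi=\pi_\infty\otimes\pi_f$, $\Lambda=L_\infty L_f$, $\cL=\cL(L_\infty)$ and $\tau=\im s$. Asymptotic statements refer to $|\tau|\to\infty$ and are uniform in each vertical strip.

The idea is to construct one integral that decays much more slowly than $L_\infty$, and then to divide by it.

\subsection{The integrals at infinity}
Let $R$ be the stabilizer of $f_2$ in $G^1$. Its center is $\{n(z)\}$, and $N\backslash R$ is the open subset of $X_D$ where $f_2x$ and $f_2$ are independent at every place. For a $(U,\chi)$-functional $\ell$ on $\pi_\infty$, put
\[\cD(\ell,v\otimes\alpha)=\int_{N\backslash R}\alpha(x_D\cdot g)M(\ell,\pi(g)v)\,dg,\]
so that $I(\ell,v,\alpha\otimes\Phi)=\int_{R\backslash G^1}\Phi(f_2g)\cD(\ell,g(v\otimes\alpha))\,dg$. Lemma \ref{conv} holds over $F_\infty$ with the same proof. So for $\re s\gg0$, each of $I$, $J$, $\cD$, $M$ is continuous on the completed tensor product of its spaces of data.

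\begin{lemma}\label{cont}
The maps $I$, $J$, $\cD$, $M$ are continuous with values in $\cL$. If $\ell\neq0$, the functions $J/L_\infty$ have no common zero, and neither do the functions $I(\ell,v,\Psi)/L_\infty$ for a fixed $v\neq0$.
\end{lemma}
\begin{proof}
For $I$, apply (\ref{key}) at one infinite place after another. The vector in (\ref{key}) depends continuously on $(f^{(1)},f^{(2)},v)$, so the formula extends to completed tensor products. At a given $s_0$, the vectors $\zeta(s_0)$ are dense at each place, so $\ell$ does not kill all their tensor products. The $v$ for which $I(\ell,v,\cdot)/L_\infty$ vanishes at $s_0$ thus form a proper closed invariant subspace, which is zero.

Let $\beta\in C_c^\infty(G^1)$. The value of $J$ on data convolved with $\beta$ is an integral $I$, in which $\alpha|_{X_D}$ is the push-forward of $\beta$. The same holds for $\cD$, with $\Phi$ the push-forward of $\beta$. For $\beta\in C_c^\infty(H^1)$, $M(\ell,\pi(\beta)v)$ is likewise an integral $J$. By Dixmier--Malliavin \cite{dm}, all data are finite sums of such convolutions. So the maps take values in $\cL$, and they are continuous by the closed graph theorem. The claim on zeros of $J$ follows from (\ref{IJ}).
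\end{proof}

Let $\cE$ be the ring spanned by the functions $r^s$, $r>0$. Let $\cP$ be the Fr\'echet algebra of entire functions that decrease rapidly in strips. For $c>0$, replacing $\Phi(w)$ by $\Phi(c^{-1}w)$ multiplies $I$ and $J$ by $\omega(c)|c|^{2s+1}$. Taking sums, derivatives and integrals in $c$, we get actions of $\cE[s]$ and $\cP$ on $\cS(W)$ for which $I$ and $J$ are linear.

\subsection{The finite places}
We treat the two integrals together.
\begin{itemize}
\item In case $I$, fix $\phi$. Let $\cA=\cS(V)$ and $\cA^f=\cS(V(\A_f))$. Let $\cM$ be spanned by the tensors $\vartheta=\ell\otimes v$ with $v\in\pi_\infty$ a $K$-finite vector, and put $\cB_\vartheta(a,\Phi)=I(\ell,v,a\otimes\Phi)$.
\item In case $J$, let $\cA=\pi_\infty$ and $\cA^f=\pi_f$. Let $\cM$ be the space of functionals $\vartheta=\ell$, and put $\cB_\vartheta(a,\Phi)=J(\ell,a,\Phi)$.
\end{itemize}
Everything that depends linearly on $\vartheta$ is extended $\cE$-linearly to $\cE\otimes\cM$.

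Take data $a\otimes a^f$ and $\Phi\otimes\Phi^f$. In (\ref{unfold}), integrate first over the finite places, one at a time, as in \cite{psr} and \cite[Corollary 3.4]{posh}. This is possible because Proposition \ref{unram} and Theorem \ref{local}(1) hold for all functionals at once. The result is that the global integral equals
\[L_f\cdot\cB_\vartheta(a,\Phi),\qquad\text{with }\vartheta=\vartheta(a^f,\Phi^f)\in\cE\otimes\cM.\]
This step does not use $K$-finiteness, so with Lemma \ref{cont} it proves Theorem \ref{main}(1).

We claim that there are $a_i^f$, $\Phi_i^f$ and $c_i\in\cE$, for $1\le i\le n$, such that $\vartheta_{ij}=c_j\vartheta(a_i^f,\Phi_j^f)$ satisfies
\begin{equation}\label{trace}
\textstyle\sum_i\vartheta_{ii}=\vartheta_0,\qquad\text{where $\vartheta_0$ is a nonzero element $\ell\otimes v$ or $\ell$ of $\cM$.}
\end{equation}
Choose a factorizable $u\in\pi_f$ such that $\ell(v)=(v\otimes u)_\chi(1)$ is not the zero functional. In case $J$, the claim follows from the second assertion of Theorem \ref{local}(2). So it does in case $I$, when $\phi=v\otimes u$. A general $\phi$ is $\sum v_k\otimes u_k$ with $v_1\neq0$ and the $u_k$ independent. By the Jacobson density theorem, $v_1\otimes u$ is a linear combination of $G(\A_f)$-translates of $\phi$, and (\ref{equiv}) moves the translations onto the other data.

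For $\mathbf a\in\cA^n$ and $\mathbf\Phi\in\cS(W)^n$, put
\[\cB(\mathbf a,\mathbf\Phi)=\sum_{i,j}\cB_{\vartheta_{ij}}(a_i,\Phi_j).\]
Then $L_f\cB(\mathbf a,\mathbf\Phi)$ is the single global integral with data $\sum a_i\otimes a_i^f$ and $\sum(c_j\Phi_j)\otimes\Phi_j^f$. So we must solve $\cB(\mathbf a,\mathbf\Phi)=L_\infty$.

\subsection{An integral of slow decay}
Fix an infinite place, and let a subscript $1$ denote the component of an element of $F_\infty$ at that place. There, let $E^+$ be the Lie algebra element tangent to $n(z)$, and let $E^-\in\mathrm{Lie}(H^1)$ be the matrix whose only nonzero block is $\diag(D,1)$, at the lower left. If the place is complex, we use the corresponding holomorphic derivatives. Define
\[\cD_\vartheta^m(a)=\cD(\ell,(E^-)^m(v\otimes a))\ \text{ in case }I,\qquad \cD_\vartheta^m(a)=M(\ell,(E^-)^ma)\ \text{ in case }J.\]
By Lemma \ref{cont}, near $f_2$ the distribution $\cB_\vartheta(a,\cdot)$ is a smooth $\cL$-valued function, and $\cD_\vartheta^m(a)$ is a derivative of this function at $f_2$. Mollifying, we find $\Phi_{m,\epsilon}\in\cS(W)$, independent of $\vartheta$ and $a$, whose seminorms are bounded by powers of $1/\epsilon$, with
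\begin{equation}\label{moll}
\cB_\vartheta(a,\Phi_{m,\epsilon})=\cD_\vartheta^m(a)+O(\epsilon)\quad\text{in }\cL.
\end{equation}

\begin{proposition}\label{slow}
There are $\mathbf a^0\in\cA^n$ and finitely many $P_{jm}\in\cE[s]$ such that
\[\Theta(\mathbf a)=\sum_{i,j,m}P_{jm}\cD^m_{\vartheta_{ij}}(a_i)\qquad\text{satisfies}\qquad|\Theta(\mathbf a^0)|\gg e^{-\sqrt{2|\tau|}}.\]
\end{proposition}
\begin{proof}
\emph{Step 1: Mellin transforms.} In case $J$, let $a$ be $K$-finite and put $\kappa_\vartheta(y)=\ell(\pi(t_y)a)$. In case $I$, let $a$ be compactly supported in the set where $f_2x$ and $f_2$ are independent at every place, and put
\[\kappa_\vartheta(y)=\int_{N\backslash R}a(x_D\cdot g)\ell(\pi(t_yg)v)\,dg.\]
For $\vartheta\in\cM$, the function $\kappa_\vartheta$ is real-analytic on $F_\infty^\times$ by $K$-finiteness, and $\cD^0_\vartheta(a)=\int\kappa_\vartheta(y)|y|^{s-3/2}d^\times y$.

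We fix $a$ and $y_0$ with $\kappa_{\vartheta_0}(y_0)=1$. This is clearly possible in case $J$. In case $I$, note that $G=Z\{t_y\}RK$. After replacing $\phi$ by a $K$-translate, which is harmless by (\ref{equiv}), we have $\ell(\pi(t_{y_0}g)v)\neq0$ for some $y_0$ and some $g\in R$. We then take $a$ concentrated near $x_D\cdot g$.

For $k\in C_c^\infty(F_\infty^\times)$, write $k(y)=\int\eta(z)\psi(yz)\,dz$ and put $a[k]=\int\eta(z)\,n(\pm z)a\,dz$, with the plus sign in case $J$ and the minus sign in case $I$. As in \cite[\S5]{posh}, replacing $a$ by $a[k]$ multiplies $\kappa_\vartheta$ by $k$. Now $\mathrm{Ad}(n(z))E^-$ is a quadratic polynomial in $z_1$ with leading term $-z_1^2E^+$. Up to nonzero constants, multiplying $\eta$ by $z_1$ differentiates $k$ in $y_1$, and applying $E^+$ to $a$ multiplies $\kappa_\vartheta$ by $y_1$. Integration by parts therefore gives
\begin{equation}\label{Dm}
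\cD^m_\vartheta(a[k])=\int k(y)\Big\{\Big(\frac{cs^2}{y_1}\Big)^m\kappa_\vartheta(y)+\sum_{j<2m}s^j\kappa_{\vartheta,m,j}(y)\Big\}|y|^{s-\frac32}d^\times y,
\end{equation}
with a constant $c\ne0$ and real-analytic functions $\kappa_{\vartheta,m,j}$.

\emph{Step 2: a model function.} Let $k_0(x)=x^{-3/2}e^{-1/x}$ for $x>0$, and $k_0(x)=0$ for $x\le0$. Its Fourier transform is
\[\mathsf e(\tau)=\int k_0(x)e^{i\tau x}dx=\sqrt\pi\,e^{-2\sqrt{-i\tau}},\qquad|\mathsf e(\tau)|=\sqrt\pi\,e^{-\sqrt{2|\tau|}}.\]
Fix a compactly supported $\theta$ of Gevrey class $\frac32$ with $\theta(0)=1$. If $h$ is real-analytic on $\R$, then $\theta(x)h(x)e^{x\re s}=\int\hat h(u)e^{iux}du$ with $\hat h(u)\ll e^{-c'|u|^{2/3}}$, uniformly for bounded $\re s$. The ratio $\mathsf e(\tau+u)/\mathsf e(\tau)$ is bounded by $e^{\sqrt{2|u|}}$ and tends to $1$. By dominated convergence,
\begin{equation}\label{asymp}
\int k_0(x)\theta(x)h(x)e^{sx}dx=\int\hat h(u)\mathsf e(\tau+u)\,du=\mathsf e(\tau)(h(0)+o(1)).
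\end{equation}

\emph{Step 3: isolating the diagonal terms.} Let $\mathcal K$ be a finite-dimensional space of real-analytic functions with $\kappa_{\vartheta_{ij}}\in\cE\otimes\mathcal K$ for all $i,j$. An element of $\mathcal K$ that vanishes on an interval of the ray $\R_{>0}y_0$ vanishes at $y_0$. Hence there are disjoint finite subsets $\mathcal Y_1,\dots,\mathcal Y_n$ of this ray, and constants $d_b$, such that
\[\sum_{b\in\mathcal Y_i}d_bh(b)=h(y_0)\qquad\text{for all $h\in\mathcal K$ and all }i.\]
Let $r$ be the total number of points $b$. Let $y^1$ be the projection of $y$ to the norm one subgroup along $\R_{>0}$. For each $b$, choose a smooth compactly supported function $\rho_b(y^1)$ such that, on the finite-dimensional space $\sum_{m<r}y_1^{-m}\mathcal K$, integration against $\rho_b$ over $\{|y|=|b|\}$ is evaluation at $b$. Put
\[k_b(y)=(k_0\theta)(\log|y/b|)\rho_b(y^1),\qquad a_i^0=\sum_{b\in\mathcal Y_i}a[k_b].\]
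By (\ref{Dm}) and (\ref{asymp}), for each $j$ and $0\le m<r$,
\[\sum_i\cD^m_{\vartheta_{ij}}(a_i^0)=(cs^2)^m\mathsf e(\tau)\Big(\sum_i\sum_{b\in\mathcal Y_i}b_1^{-m}|b|^{s-\frac32}\kappa_{\vartheta_{ij}}(b)+o(1)\Big).\]
The $r$ numbers $b_1$ are distinct, so the Vandermonde matrix $(b_1^{-m})$ is invertible. Thus for each $b\in\mathcal Y_j$, some $\cE[s]$-linear combination of the left sides equals $s^{2r-2}\mathsf e(\tau)(\kappa_{\vartheta_{jj}}(b)+o(1))$. Multiply by $d_b$ and sum over $b$ and $j$. By (\ref{trace}), the result is $s^{2r-2}\mathsf e(\tau)(1+o(1))$.
\end{proof}

\subsection{Removing common zeros}
\begin{lemma}\label{rank}
For some $s$, the bilinear form $\cB(\cdot,\cdot)(s)$ has rank at least two.
\end{lemma}
\begin{proof}
Take $s$ generic, with large real part. By (\ref{trace}) some $\Delta=\cB_{\vartheta_{ii}}(\cdot,\cdot)(s)$ is nonzero. It suffices to rule out $\Delta=\Delta_1\otimes\Delta_2$. If this holds, Lemma \ref{conv} shows that $\Delta_2$ is a locally integrable function on $W$, and it satisfies $\Delta_2(cw)=\omega(c)|c|^{2s-3}\Delta_2(w)$ for $c\in F_\infty^\times$.

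In case $J$, the form $\Delta$ is invariant under the perfect group $H^1$, and hence so is $\Delta_2$. Since $H^1$ has a dense open orbit on $W$, $\Delta_2$ is constant. This contradicts its homogeneity.

In case $I$, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the real Lie algebra of $G^1$ at the fixed infinite place, with Casimir element $\Omega$. The distribution $\Delta$ is $K$-finite, and $\Omega$ acts on it by the same scalar as on $\pi_\infty$. So $\Delta_2$ is $K$-finite as well as homogeneous. Therefore $\Delta_2=h\,\mathsf r^\lambda$, where $\mathsf r$ is the $K$-invariant positive definite form in the real coordinates at this place, $h$ is polynomial in those coordinates and not divisible by $\mathsf r$, and $\lambda\neq0$. The span $\mathcal U$ of the $K$-translates of $\Delta_2$ consists of polynomial multiples of $\mathsf r^\lambda$.

Let $X_k$ be an orthonormal basis of $\mathfrak p$. Then $X_k\Delta_2=(X_kh)\mathsf r^\lambda+\lambda h(X_k\mathsf r)\mathsf r^{\lambda-1}$. The polynomial $\mathsf r$ is irreducible, and the traceless quadratic forms $X_k\mathsf r$ are independent modulo $\mathsf r$. Hence the $X_k\Delta_2$ are independent modulo $\mathcal U$. On the other hand, $\Omega$ acts on the homogeneous function $\Delta_2$ by a scalar, which is a nonconstant polynomial in $s$. Expanding $\Omega(\Delta_1\otimes\Delta_2)$ now shows that $\sum X_k\Delta_1\otimes X_k\Delta_2\in\cS(V)^*\otimes\mathcal U$. So $\mathfrak p$, and with it $\mathfrak g$, kills $\Delta_1$. Then $\Omega$ has the same eigenvalue on $\Delta_2$ as on $\pi_\infty$, which is false for generic $s$.
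\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
Let $\mathsf H$ be the generator of the one-parameter group $\{t_y:y>0\}$. Let $\cA^{\mathrm{an}}$ be the Fr\'echet space of $a\in\cA$ such that $\sup_k\mathsf p(\mathsf H^ka)/k!<\infty$ for every continuous seminorm $\mathsf p$. Convolution with Gaussians in $\log y$ shows that it is dense in $\cA$.

A $K$-finite vector $v$ is analytic, so $\mathsf p(\mathsf H^kv)\le C^{k+1}k!$ with $C$ depending on $\mathsf p$. Also $[\mathsf H,E^-]=-E^-$, and applying $\mathsf H$ to the argument of $\cD$ or $M$ multiplies the value by a polynomial of degree one in $s$. So for $a\in\cA^{\mathrm{an}}$, Lemma \ref{cont} gives $|\cD_\vartheta^m(a)|\le C^{k+1}k!\,|\tau|^{-k}$ for all $k$, with $C$ depending on the strip. That is, $\cD_\vartheta^m(a)$ decays exponentially. Hence the lower bound of Proposition \ref{slow} holds for every $\mathbf a\in\mathbf a^0+(\cA^{\mathrm{an}})^n$.

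By (\ref{trace}) and Lemma \ref{cont}, the form $\cB/L_\infty$ is nonzero at every $s$. By Lemma \ref{rank} it has rank at least two at some $s$. Both properties persist on the dense subspace $(\cA^{\mathrm{an}})^n$. Lemma \ref{generic} now gives $\mathbf a\in\mathbf a^0+(\cA^{\mathrm{an}})^n$ for which the functions $\cB(\mathbf a,\mathbf\Phi)/L_\infty$ have no common zero. By (\ref{moll}), Lemma \ref{division} applies to $\cB(\mathbf a,\cdot)$ and $\Theta(\mathbf a)$. It gives $\mathbf\Phi$ with $\cB(\mathbf a,\mathbf\Phi)=L_\infty$.
\end{proof}

\appendix
\section{Interpolation and division}\label{appendix}
We keep the notation $\cP$, $\cL$, $L_\infty$ and $\tau$ of Section \ref{data}. Eidelheit's theorem \cite[Theorem 26.27]{mv} concerns a sequence of linearly independent continuous functionals on a Fr\'echet space. It says that they can take arbitrary prescribed values, provided that for each continuous seminorm, the linear combinations bounded by a multiple of that seminorm form a finite-dimensional space.

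\begin{lemma}\label{interp}
\begin{enumerate}
\item A function in $\cS(\R^d\setminus\{0\})$ can have arbitrary moments.
\item Let $\Sigma\subset\C$ meet each vertical strip in a finite set. A function in $\cP$ can have arbitrary jets of arbitrary finite orders at the points of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independence is clear in both cases. In (1), suppose integration against a polynomial is bounded by a given seminorm. Testing on large dilates of compactly supported functions bounds its degree. In (2), suppose a combination of derivatives at points of $\Sigma$ is bounded by a seminorm that involves only the strip $|\re s|\le A$. Test it on $e^{\lambda s+s^2}h(s)$ with $\lambda\to\pm\infty$, where the polynomial $h$ isolates the highest derivative at one point. This shows that all points involved lie in the strip. Cauchy's estimates do not bound the orders, but these are bounded by the prescribed ones, so only finitely many functionals occur.
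\end{proof}

\begin{lemma}\label{generic}
Let $h_\Phi(a,s)$, indexed by $\Phi$, be continuous affine maps from a Fr\'echet space to the entire functions. Suppose that their linear parts, as functionals of $a$, are not all zero at any $s$, and span a space of dimension at least two at some $s$. Then for some $a$ the functions $h_\Phi(a,\cdot)$ have no common zero.
\end{lemma}
\begin{proof}
The set of $a$ with no common zero in a given closed disc is open. By Baire's theorem it suffices to show that it is dense. Choose vectors $a_1,a_2$ and indices $\Phi_1,\Phi_2$ for which the $2\times2$ determinant of linear parts is not identically zero. It has finitely many zeros in the disc. After a small change, a given $a$ has no common zero at these points, and this property is stable. For any other $s$ in the disc, there is exactly one $c(s)=(c_1,c_2)$ with $h_{\Phi_i}(a+c_1a_1+c_2a_2,s)=0$ for $i=1,2$. The image of the holomorphic map $c$ has measure zero in $\C^2$. Choose a small $(c_1,c_2)$ outside it.
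\end{proof}

\begin{lemma}\label{division}
Let $\cB$ be a continuous $\cP$-linear map from a Fr\'echet $\cP$-module to $\cL$, and suppose the functions $\cB(\Phi)/L_\infty$ have no common zero. Let $\Theta\in\cL$ satisfy $|\Theta|\gg e^{-\sqrt{2|\tau|}}$ for large $|\tau|$ in each strip. Suppose $\cB(\Phi_\epsilon)=\Theta+O(\epsilon)$ in $\cL$ for a continuous family $\Phi_\epsilon$, $0<\epsilon\le1$, each seminorm of which is bounded by a power of $1/\epsilon$ times a constant. Then $L_\infty$ is in the image of $\cB$.
\end{lemma}
\begin{proof}
Let $G_u(s)=e^{(s-iu)^2}$. Its seminorms in $\cP$ grow polynomially in $u$, and $\int G_u\,du=\sqrt\pi$. With $\epsilon(u)=e^{-|u|^{2/3}}$, the integral
\[\Phi^{(0)}=\int_\R e^{-|u|^{3/4}}G_u\cdot\Phi_{\epsilon(u)}\,du\]
converges in every seminorm. Dominated convergence in the variable $u-\tau$ gives
\[\cB(\Phi^{(0)})=e^{-|\tau|^{3/4}}\Big(\sqrt\pi\,\Theta\cdot(1+o(1))+O\big(e^{-|\tau|^{2/3}}\big)\Big).\]
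So $|\cB(\Phi^{(0)})|\geq e^{-2|\tau|^{3/4}}$ for large $|\tau|$ in each strip. In particular, the zero set $\Sigma$ of $\cB(\Phi^{(0)})/L_\infty$ meets each strip in a finite set.

As $\Sigma$ is countable, Baire's theorem gives $\Phi^{(1)}$ such that $\cB(\Phi^{(1)})/L_\infty$ has no zero on $\Sigma$. By Lemma \ref{interp}(2), there is $h_1\in e^{s^2}\cP$ such that
\[h_0=\frac{L_\infty-h_1\cB(\Phi^{(1)})}{\cB(\Phi^{(0)})}\]
is entire. The numerator decays exponentially in strips, by Stirling's formula. Hence $h_0\in\cP$, and $L_\infty=\cB(h_0\Phi^{(0)}+h_1\Phi^{(1)})$.
\end{proof}

\end{document}
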